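\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathrsfs}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{df}[lem]{Definition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\av}{\mathrm{av}}
\newcommand{\pol}{\mathrm{pol}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\frakb}{\mathfrak{b}}
\newcommand{\frakg}{\mathfrak{g}}
\newcommand{\frakh}{\mathfrak{h}}
\newcommand{\frakl}{\mathfrak{l}}
\newcommand{\frakn}{\mathfrak{n}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\fraku}{\mathfrak{u}}

\title[Kostant's summand for distribution representations]{A short proof of Fu's Kostant theorem for $p$-adic distribution representations}
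\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fu showed that a $p$-adic family of distribution representations of a Siegel Levi subgroup splits off from the nilradical cohomology of the corresponding family for the ambient group. We deduce this from the Poincar\'e lemma for polynomials and the grading by a central cocharacter of the Levi. The proof applies to every parabolic subgroup of an unramified reductive group, and to every weight.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

Let $\cO$ be the ring of integers of a finite extension of $\QQ_p$, or a finite product of such rings. Let $G$ be a reductive group over $\cO$ with a Borel pair $(B,T)$ and a standard parabolic subgroup $P=LN$. Write $I\subset G(\cO)$ and $I_L\subset L(\cO)$ for the Iwahori subgroups, and $\frakn$ for the Lie algebra of $N(\cO)$ over $\QQ_p$.

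For a finite dimensional irreducible representation of highest weight $\lambda$, Kostant's theorem \cite{Kos61} decomposes the $\frakn$-cohomology into irreducible representations of $L$. A minimal coset representative $w$ in the Weyl group contributes in degree $l(w)$, with highest weight $w\cdot\lambda=w(\lambda+\delta)-\delta$. Here $2\delta$ is the sum of the positive roots.

The eigenvarieties of \cite{AS}, \cite{Urb11}, \cite{Han17} are built with modules of distributions in place of these representations. Let $A$ be a commutative $\QQ_p$-Banach algebra, and let $\chi:T(\cO)\to A^\times$ be a character which is analytic on the congruence subgroup of level $s\geq1$. Let $w$ belong to the set $W^P$ of minimal coset representatives in the relative Weyl group. There is a Banach module $\DD^s_{w,\chi}$ of $s$-analytic distributions for $wIw^{-1}$, of highest weight $t\mapsto\chi(w^{-1}tw)$. Likewise there is a module $\DD^s_{L,w\cdot\chi}$ for $I_L$, of highest weight $w\cdot\chi$ (see \S\ref{la rep}). Put $N_w=N(\cO)\cap wIw^{-1}$.

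\begin{thm}\label{intro 1}
For every $w\in W^P$ there is a natural $A[I_L]$-linear map
\[ i:\DD^s_{L,w\cdot\chi}\longrightarrow H^{l(w)}(\frakn,\DD^s_{w,\chi})^{N_w} \]
which has an $A[I_L]$-linear left inverse.
\end{thm}

The main theorem of Fu \cite[Thm 1.1, Thm 9.1]{Fu} is a special case. There $G$ is a product of groups $\GL_{2n}$, $\Sp_{2n}$ and unramified $U(n,n)$, and $P$ is the Siegel parabolic. The character $\chi$ is the universal one with values in $A=\sO(\Omega)$, for $\Omega$ an affinoid subdomain of weight space or an irreducible closed subspace of one. Fu's motivation is to compare the eigenvarieties of $G$ and $L$ through the Borel--Serre boundary.

The proof runs as follows. The cochain complex of $\DD^s_{w,\chi}$ is dual to a complex $C_\bullet$ of chains with analytic coefficients. Restricting functions to $I_L$, and pulling them back along a coordinate projection, give maps
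\[ \Ind^s_{L,w\cdot\chi}\xrightarrow{\ \sigma\ }C_{l(w)}\xrightarrow{\ \rho\ }\Ind^s_{L,w\cdot\chi},\qquad \rho\sigma=\id. \]
The map $\rho$ is $I_L$-equivariant, and the difficulty is that $\sigma$ need not be. Since cocycles are continuous, it is enough to control $\sigma$ modulo the \emph{closure} of the boundaries. For the Lie algebra of $L$ this can be tested on polynomials, where the Poincar\'e lemma is available. That lemma shows that $\sigma$ maps polynomials onto a whole eigenspace of a central element in the polynomial homology. So $\sigma$ is inverse to $\rho$ on that eigenspace, and inherits its equivariance. We finish by exponentiating and averaging.

The maps $\rho$ and $\sigma$ are Fu's $\tilde i^\ast$ and $\tilde p^\ast$, and the final passage from an open subgroup to $I_L$ is also in \cite[\S9]{Fu}. What we replace is the proof of equivariance. Fu obtains it from a theory of eigen orthonormalizable Banach modules, weight completions of the distribution modules and overconvergence estimates \cite[\S\S5--7]{Fu}. These are combined with the Casselman--Osborne theorem \cite{CO} at generic weights and a Zariski density argument. We use none of this, nor Kostant's theorem, nor any lemma of \cite{Fu}. In particular we do not need generic weights to be dense in $\Omega$, which fails when $\Omega$ is a single algebraic weight. We also make one correction: the transpose of $\rho$ must be averaged over $N_w$ in order to land in the invariants (Remark \ref{averaging}).

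The algebraic ingredients have precedents. Computing $\frakn$-homology by the de Rham complex of a Bruhat cell is classical; see \cite{CHM}, \cite{MR}. For abelian $\frakn$, Boxer, Calegari, Gee and Pilloni \cite[\S2.3]{BCGP} prove a vanishing range for the homology of a Verma module, and embed a Verma module of the Levi in the extreme degree. Lemma \ref{poincare} is a dual variant of their computation, using the exact sequence of Dixmier \cite{Dix55} to allow any $\frakn$. Locally polynomial functions serve as a dense Lie algebra submodule in the work of Emerton \cite[\S2.5]{Eme} and Jones \cite{Jon}.

\section{Notation}\label{Notation}

Write $\cO=\prod_j\cO_{E_j}$ and let $\varpi=(\varpi_j)$ be a tuple of uniformizers. For a smooth affine $\cO$-group $H$ put
\[ H^s=\ker\big(H(\cO)\to H(\cO/\varpi^s)\big). \]
The corresponding gothic letter denotes the Lie algebra of $H(\cO)$ over $\QQ_p$. Generic fibres are regarded as $\QQ_p$-groups by restriction of scalars. The coordinate ring $\QQ_p[H]$, the absolute roots $\Delta=\Delta^+\sqcup\Delta^-$, the weight $\delta$ and the length function all refer to these $\QQ_p$-groups. Thus $l(w)=\sum_j[E_j:\QQ_p]\,l(w_j)$ for $w=(w_j)$. Tensor and exterior products are over $\QQ_p$, and $A[H]=A\otimes\QQ_p[H]$.

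Fix $w\in W^P$ and put $\ell=l(w)$. So $w$ is represented by an element of $G(\cO)$ normalizing $T$, and $w^{-1}$ sends the positive roots of $L$ into $\Delta^+$. Put
\[ B_w=wBw^{-1},\qquad I_w=wIw^{-1},\qquad B_L=B\cap L=B_w\cap L. \]
Then $I_w$ and $I_L$ are the inverse images of $B_w(\cO/\varpi)$ and $B_L(\cO/\varpi)$. Hence $I_L=I_w\cap L(\cO)$, and this group normalizes $N_w$.

Let $U$ and $\overline N$ be the unipotent radicals of the subgroups opposite to $B_w$ and $P$. Set
\[ U_+=U\cap N,\qquad U_L=U\cap L,\qquad U_-=U\cap\overline N,\qquad N_0=B_w\cap N. \]
The group $U_L$ normalizes $U_+$, and $U$, $U_L$ are affine spaces over each $\cO_{E_j}$. By the decomposition into root subgroups, multiplication gives isomorphisms of $\cO$-schemes
\begin{equation}\label{product}
U_+\times U_L\times U_-\xrightarrow{\sim}U,\qquad U_+\times N_0\xrightarrow{\sim}N.
\end{equation}
The Iwahori decompositions read
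\begin{equation}\label{iwahori}
I_w=U^1B_w(\cO),\qquad I_L=U_L^1B_L(\cO),\qquad N_w=U_+^1N_0(\cO).
\end{equation}

The roots of $\fraku_+$ are the elements of $\Delta^+\cap w\Delta^-$. There are $\ell$ of them, and their sum is $\delta-w\delta$. Fix a generator $e$ of $\bigwedge^\ell\fraku_+$. Let $e^\ast$ be the linear form on $\bigwedge^\ell\frakn$ which factors through the line $\bigwedge^\ell(\frakn/\frakn_0)$ and satisfies $e^\ast(e)=1$.

For a module $V$ over a Lie algebra $\frakh$, let $C_\bullet(\frakh,V)=\bigwedge^\bullet\frakh\otimes V$ be the Chevalley--Eilenberg chain complex, with the sign convention $\partial(X\otimes v)=-Xv$. We use two standard facts. The first is Cartan's formula
\begin{equation}\label{cartan}
\partial(X\wedge c)+X\wedge\partial c=-Xc\qquad(X\in\frakh,\ c\in C_\bullet(\frakh,V)).
\end{equation}
The second is Poincar\'e duality \cite{Haz70}: if $\frakh$ is nilpotent of dimension $m$, contraction with a generator of $\bigwedge^m\frakh$ gives $H^{m-q}(\frakh,V)\simeq H_q(\frakh,V)$. In particular, $e\otimes v$ is a cycle exactly when $\fraku_+v=0$.

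\section{Locally analytic distributions}\label{la rep}

Let $Y$ be a smooth $\cO$-scheme and $s\geq1$. Each fibre of $Y(\cO)\to Y(\cO/\varpi^s)$ is a polydisc $\ZZ_p^m$: take local coordinates centred at one of its points, divide them by $\varpi^s$, and choose $\ZZ_p$-bases of the $\cO_{E_j}$. An $A$-valued function on a finite union $S$ of fibres is \emph{$s$-analytic} if it is given on each fibre by an element of $A\langle x_1,\dots,x_m\rangle$. These functions form a Banach $A$-module $C^{s,an}(S,A)$ under the maximum of the Gauss norms.

A morphism of smooth $\cO$-schemes is given in such coordinates by elements of $\ZZ_p\langle x_1,\dots,x_m\rangle$. So the definition is independent of choices, and pullback along a morphism is bounded. For a group $H$, the fibres are the cosets of $H^s$.

Fix an $s$-analytic character $\chi:T(\cO)\to A^\times$. The universal character of $\Omega$ is $s$-analytic under the hypothesis $s\geq s[\Omega]$ of \cite{Fu}. The characters
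\[ \chi^w(t)=\chi(w^{-1}tw),\qquad w\cdot\chi=\chi^w\,(w\delta-\delta) \]
are also $s$-analytic. We inflate them to $B_w(\cO)$.

\begin{df}
Put
\begin{align*}
\Ind^s_{w,\chi}&=\{F\in C^{s,an}(I_w,A): F(gb)=\chi^w(b)F(g)\text{ for } b\in B_w(\cO)\},\\
\Ind^s_{L,w\cdot\chi}&=\{f\in C^{s,an}(I_L,A): f(gb)=(w\cdot\chi)(b)f(g)\text{ for } b\in B_L(\cO)\},
\end{align*}
with the actions $(hF)(g)=F(h^{-1}g)$ of $I_w$ and $I_L$. Their continuous $A$-linear duals, with the contragredient actions, are $\DD^s_{w,\chi}$ and $\DD^s_{L,w\cdot\chi}$.
\end{df}

Multiplication $U\times B_w\to G$ is an open immersion, and similarly for $L$. By \eqref{iwahori}, restriction therefore gives identifications
\[ \Ind^s_{w,\chi}=C^{s,an}(U^1,A),\qquad \Ind^s_{L,w\cdot\chi}=C^{s,an}(U_L^1,A). \]
We regard the polynomial rings $A[U]$ and $A[U_L]$ as subspaces of these modules.

\begin{lem}\label{analysis}
The following statements hold, as do their analogues for $\Ind^s_{L,w\cdot\chi}$.
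\begin{enumerate}
\item The products $\phi F$, with $\phi:U^1/U^s\to\QQ_p$ and $F\in A[U]$, span a dense subspace of $\Ind^s_{w,\chi}$.
\item Each $X\in\frakg$ acts by a bounded operator, which preserves $A[U]$ and commutes with multiplication by every such $\phi$.
\item For all $X$ in some lattice of $\frakg$, the group element $\exp(X)$ acts by the series $\sum_{k\geq0}X^k/k!$, which converges in operator norm.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Polynomials are dense in the Tate algebra of each coset of $U^s$.

(2) Write $\Ad(u^{-1})X=Y(u)+Z(u)$ according to $\frakg=\fraku\oplus\frakb_w$. Both components are polynomial in $u$, and
\[ (XF)(u)=-\frac{d}{dt}\Big|_{t=0}F\big(u\exp(tY(u))\big)-d\chi^w(Z(u))\,F(u). \]
So $X$ is a differential operator with polynomial coefficients, which gives the three assertions.

(3) Choose an $I_w$-stable lattice $\Lambda\subset\frakg$ so small that each $X\in\Lambda$ has operator norm at most $|p|^2$, and $t\mapsto\exp(tX)$ maps $\ZZ_p$ to $G^s$ with coordinates in $\ZZ_p\langle t\rangle$. The first condition makes the series converge. By the second, for $X\in\Lambda$ and $g\in I_w$ the function
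\[ t\longmapsto F(\exp(-tX)g)=F\big(g\exp(-t\,\Ad(g^{-1})X)\big) \]
belongs to $A\langle t\rangle$. Its Taylor coefficients are $(X^kF)(g)/k!$. Now put $t=1$.

The same proofs apply to $L$.
\end{proof}

From now on $C_\bullet=C_\bullet(\frakn,\Ind^s_{w,\chi})$. This is a complex of Banach $A$-modules whose continuous dual is the standard cochain complex computing $H^\ast(\frakn,\DD^s_{w,\chi})$. The group $P(\cO)\cap I_w$ and its Lie algebra $\frakp$ act diagonally on $C_\bullet$, commuting with $\partial$. Since $\bigwedge^\bullet\frakn$ is a finite dimensional algebraic representation, Lemma \ref{analysis}(3) holds on $C_\bullet$ and on its dual for all small $X\in\frakp$.

\begin{lem}\label{smooth}
The group $N_w$ acts on $H^q(\frakn,\DD^s_{w,\chi})$ through a finite quotient. Averaging over this quotient gives an $A[I_L]$-linear projection
\[ \av:H^q(\frakn,\DD^s_{w,\chi})\longrightarrow H^q(\frakn,\DD^s_{w,\chi})^{N_w}. \]
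\end{lem}

\begin{proof}
Let $\mu$ be a cocycle and let $X$ lie in a small lattice of $\frakn$, independent of $\mu$. Then
\[ \exp(X)\mu-\mu=X\mu',\qquad \mu'=\sum_{k\geq0}\frac{X^k\mu}{(k+1)!}. \]
As $\mu'$ is a cocycle, $X\mu'$ is a coboundary by the transpose of \eqref{cartan}. So the kernel of the action is open in the compact group $N_w$. The average commutes with $I_L$ because $I_L$ normalizes $N_w$ and this kernel.
\end{proof}

\section{An auxiliary complex of polynomials}\label{auxiliary}

By Lemma \ref{analysis}(2), $C^\pol_\bullet=C_\bullet(\frakn,A[U])$ is an $\frakl$-stable subcomplex of $C_\bullet$. Using \eqref{product}, write
\[ A[U]=\QQ_p[U_+]\otimes R,\qquad R=A[U_L]\otimes\QQ_p[U_-]. \]

\begin{lem}\label{poincare}
Every cycle in $C^\pol_\ell$ has the form $e\otimes F+\partial c$, with $F\in R$ and $c\in C^\pol_{\ell+1}$.
\end{lem}

\begin{proof}
All homology in this proof has coefficients in $A[U]$. The Lie algebra $\fraku_+$ acts only on the factor $\QQ_p[U_+]$, by invariant vector fields which trivialize the tangent bundle. Hence the cochain complex of $\QQ_p[U_+]$ is the algebraic de Rham complex of $U_+$. Over $\QQ_p$ this group is an affine space, so by the polynomial Poincar\'e lemma the only cohomology is $\QQ_p$ in degree $0$. Poincar\'e duality gives
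\[ H_q(\fraku_+)=0\quad(q<\ell),\qquad H_\ell(\fraku_+)=e\otimes R. \]

Since $\frakn$ is nilpotent, there is a chain $\fraku_+=\frakh_0\subset\dots\subset\frakh_m=\frakn$ in which each term is an ideal of codimension one in the next. Choose $X\in\frakh_{j+1}\setminus\frakh_j$. By \eqref{cartan}, the map $c\mapsto X\wedge c$ identifies $C_{\bullet-1}(\frakh_j)$ with $C_\bullet(\frakh_{j+1})/C_\bullet(\frakh_j)$, up to the sign of $\partial$. We get exact sequences
\[ H_q(\frakh_j)\longrightarrow H_q(\frakh_{j+1})\longrightarrow H_{q-1}(\frakh_j). \]
By induction on $j$, we have $H_q(\frakh_j)=0$ for $q<\ell$, and each map $H_\ell(\frakh_j)\to H_\ell(\frakh_{j+1})$ is onto. Thus $e\otimes R$ surjects onto $H_\ell(\frakn)$.
\end{proof}

Let $\gamma$ be the sum of the coroots of the roots of $\frakn$. This cocharacter is defined over $\QQ_p$, is central in $L$, and pairs positively with each root of $\frakn$. Say that $F\in A[U]$ has \emph{weight} $k\in\ZZ$ if
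\[ F(\gamma(a)^{-1}u\gamma(a))=a^kF(u). \]
Together with the adjoint action of $\gamma$ on $\bigwedge^\bullet\frakn$, this grades each $C^\pol_q$ by weights.

\begin{lem}\label{grading}
The differential $\partial$ and the action of $\frakl$ preserve the weights on $C^\pol_\bullet$. The weight $0$ part of $R$ is $A[U_L]$.
\end{lem}

\begin{proof}
For $t\in T(\cO)$ we have $(tF)(u)=\chi^w(t)^{-1}F(t^{-1}ut)$. So the central element $z=d\gamma(1)$ of $\frakl$ acts on chains of weight $k$ by the scalar $k-d\chi^w(z)\in A$. The difference of two such scalars is a nonzero integer, hence a unit in $A$. The weight spaces are therefore exactly the eigenspaces of $z$ for these scalars. They are preserved by $\partial$ and $\frakl$, which are $A$-linear and commute with $z$.

Finally, $A[U_L]$ has weight $0$, and $\QQ_p[U_-]\simeq\mathrm{Sym}(\fraku_-^\ast)$ is generated in positive weights.
\end{proof}

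\section{$N$ cohomology of $\DD^s_{w,\chi}$}\label{N coho}

Define $\varepsilon:C_\ell\to A$ by $\varepsilon(v\otimes F)=e^\ast(v)F(1)$. The group $B_LN_0=P\cap B_w$ normalizes $\frakn$ and $\frakn_0$, and acts on $\bigwedge^\ell(\frakn/\frakn_0)$ through $\delta-w\delta$. Therefore
\begin{equation}\label{eps}
\varepsilon(b^{-1}c)=(w\cdot\chi)(b)\,\varepsilon(c)\qquad\text{for } b\in B_L(\cO)N_0(\cO).
\end{equation}
In particular $\varepsilon$ is invariant under $N_0(\cO)$. Define
\[ \rho:C_\ell\longrightarrow\Ind^s_{L,w\cdot\chi},\qquad \rho(c)(g)=\varepsilon(g^{-1}c). \]
The function $\rho(c)$ transforms correctly under $B_L(\cO)$ by \eqref{eps}. On $U_L^1$, the function $\rho(v\otimes F)$ is the restriction of $F$ times the polynomial $u\mapsto e^\ast(u^{-1}v)$. So $\rho$ is well defined and bounded, and it is $A[I_L]$-linear by construction. The following is the precise form of Theorem \ref{intro 1}.

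\begin{thm}\label{main}
For $\lambda\in\DD^s_{L,w\cdot\chi}$ the cochain $\lambda\circ\rho$ is a cocycle. The $A[I_L]$-linear map
\[ i:\DD^s_{L,w\cdot\chi}\longrightarrow H^\ell(\frakn,\DD^s_{w,\chi})^{N_w},\qquad i(\lambda)=\av\,[\lambda\circ\rho], \]
has an $A[I_L]$-linear left inverse.
\end{thm}

The map $i$ involves no choice except the normalization of $e$. Its formula shows that it is compatible with change of $s$ and with continuous homomorphisms $A\to A'$, in particular with specialization of the weight.

For a function $f$ on $U_L^1$, define $\tilde f$ on $U^1$ by $\tilde f(u_+u_Lu_-)=f(u_L)$. By \eqref{product} this is pullback along a morphism of $\cO$-schemes. So we have a bounded $A$-linear map
\[ \sigma:\Ind^s_{L,w\cdot\chi}\longrightarrow C_\ell,\qquad \sigma(f)=e\otimes\tilde f. \]

\begin{lem}\label{identities}
We have $\partial\sigma=0$ and $\rho\partial=0$. Moreover $\rho(n\sigma(f))=f$ for all $n\in N_w$ and $f\in\Ind^s_{L,w\cdot\chi}$.
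\end{lem}

\begin{proof}
The function $\tilde f$ is left $U_+^1$-invariant, so $e\otimes\tilde f$ is a cycle.

As $\frakn_0$ has codimension $\ell$ in $\frakn$, the module $C_{\ell+1}$ is spanned by chains $X\wedge c$ with $X\in\frakn_0$. We have $\varepsilon(X\wedge\partial c)=0$ by the definition of $e^\ast$, and $\varepsilon(Xc)=0$ by \eqref{eps}. Hence $\varepsilon\partial=0$ by \eqref{cartan}. Since $\partial$ commutes with $I_L$, it follows that $\rho\partial=0$.

Let $u\in U_L^1$. By \eqref{iwahori} we have $N_wu=uN_w=U_+^1\,u\,N_0(\cO)$, so we can write $n^{-1}u=u_+un_0$. The unipotent group $U_+U_L$ normalizes $\fraku_+$, and hence fixes $e$. Using \eqref{eps} again,
\[ \rho(n\sigma(f))(u)=\varepsilon\big((u_+un_0)^{-1}\sigma(f)\big)=\varepsilon\big((u_+u)^{-1}(e\otimes\tilde f)\big)=\tilde f(u_+u)=f(u).\qedhere \]
\end{proof}

Let $\overline C$ be the quotient of $C_\ell$ by the closure of $\partial C_{\ell+1}$. This Banach module inherits the actions of $I_L$ and $\frakl$, and every $\ell$-cocycle factors through it.

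\begin{prop}\label{key}
The map $\bar\sigma:\Ind^s_{L,w\cdot\chi}\to\overline C$ induced by $\sigma$ commutes with an open subgroup $I'$ of $I_L$.
\end{prop}

\begin{proof}
Let $X\in\frakl$ and $f\in A[U_L]$. Then $\sigma(f)$ is a polynomial cycle of the same weight as $e$. By Lemma \ref{grading}, so is $X\sigma(f)$. Apply Lemma \ref{poincare} to $X\sigma(f)$ and keep only the components of that weight. By Lemma \ref{grading} this gives
\[ X\sigma(f)=\sigma(f')+\partial c,\qquad f'\in A[U_L],\quad c\in C^\pol_{\ell+1}. \]
Now apply $\rho$, which commutes with $\frakl$ because it is bounded and $I_L$-equivariant. Lemma \ref{identities} yields $Xf=f'$. Thus
\[ X\sigma(f)-\sigma(Xf)=\partial c. \]

Next let $\phi:U_L^1/U_L^s\to\QQ_p$. Then $\tilde\phi$ is constant on the cosets of $U^s$. By Lemma \ref{analysis}(2), multiplication by $\phi$ commutes with $X$, and multiplication by $\tilde\phi$ commutes with $X$ and $\partial$. Hence
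\[ X\sigma(\phi f)-\sigma(X(\phi f))=\tilde\phi\,\partial c=\partial(\tilde\phi c). \]
The products $\phi f$ span a dense subspace by Lemma \ref{analysis}(1), and all the operators are bounded. So $X\bar\sigma=\bar\sigma X$ for every $X\in\frakl$.

By Lemma \ref{analysis}(3), $\bar\sigma$ then commutes with $\exp(X)$ for all $X$ in a lattice of $\frakl$. These elements generate an open subgroup of $I_L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $H=H^\ell(\frakn,\DD^s_{w,\chi})$. Since $\rho\partial=0$, the cochain $\lambda\circ\rho$ is a cocycle. So $i$ is defined, and it is $A[I_L]$-linear because $\rho$ and $\av$ are. Since $\partial\sigma=0$, there is a well defined $A$-linear map
\[ r_0:H\longrightarrow\DD^s_{L,w\cdot\chi},\qquad r_0[\mu]=\mu\circ\sigma. \]
The last identity of Lemma \ref{identities} gives $r_0(n[\lambda\circ\rho])=\lambda$ for every $n\in N_w$. Averaging over $n$, we get $r_0\circ i=\id$.

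Cocycles factor through $\overline C$, so $r_0$ commutes with $I'$ by Proposition \ref{key}. Therefore
\[ r=\frac{1}{[I_L:I']}\sum_{g\in I_L/I'}g\circ r_0\circ g^{-1} \]
is well defined and $A[I_L]$-linear. As $i$ is equivariant, $r\circ i=\id$. The restriction of $r$ to $H^{N_w}$ is the required left inverse.
\end{proof}

\begin{rem}\label{averaging}
In \cite[\S9]{Fu} the class $[\lambda\circ\rho]$ itself is asserted to be $N_w$-invariant. Whenever it is, our $i$ agrees with Fu's, but in general the average is needed. Take $G=\GL_2$ over $\ZZ_p$, $P=B$, $w\neq1$ and $s\geq2$. Then $N_w=U^1\simeq p\ZZ_p$, and $\lambda\circ\rho=\varepsilon$ when $\lambda$ is evaluation at $1$. Let $c=e\otimes\mathbf 1_{U^s}$, which is a cycle. We have $\varepsilon(c)=1$, while $(n\varepsilon)(c)=0$ for $n\in U^1\setminus U^s$. So $n[\varepsilon]\neq[\varepsilon]$.
\end{rem}

\begin{rem}
In \cite[Thm 9.1]{Fu}, where $N_w\simeq\ZZ_p^m$, the target of $i$ is also written $H^\ell_{an}(N_w,\DD^s_{w,\chi})$. This uses Kohlhaase's natural isomorphism $H^q_{an}(N_w,V)\simeq H^q(\frakn,V)^{N_w}$, for a complete Hausdorff locally convex space $V$ with a separately continuous action of the distribution algebra of $N_w$ \cite[Thm 4.10]{Koh11}. The same isomorphism converts Theorem \ref{main} to that form. It plays no part in the splitting.
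\end{rem}

\end{document}
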